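# Quantized Thouless pump induced by local topology transfer from a Chern insulator at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thermally excited Chern insulator does not pump a quantized charge, although its covariance matrix retains the Chern number. Wawer, Unanyan and Fleischhauer found numerically that one auxiliary particle, coupled to a thermal Rice-Mele chain by an infinite-range interaction, moves by an integer once a uniform background is subtracted. We prove that a static coupling of finite range gives quantized transport without any subtraction. This holds at every finite temperature and for any number of nondegenerate dispersive bands. It applies both to one particle and to a filled auxiliary band, with the back-action fully included. The error vanishes for weak coupling, slow driving and long chains, and the bounds hold in the thermodynamic limit. For the Rice-Mele model a nearest-neighbor coupling suffices.

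## I. Introduction

The charge that an insulator transports in one slow cycle of its parameters is the Chern number of its filled bands [1,2]. Thermal excitations populate other bands, and quantization is lost when the temperature becomes comparable to the gap [3].

The integer itself survives. Gaussian mixed states can be classified by a fictitious Hamiltonian built from their covariance matrix [4], and the winding of the ensemble geometric phase equals the ground-state Chern number at every finite temperature [5,6]. That phase is a global many-body correlator. One would like to see the same integer as an ordinary transported charge.

Wawer, Li and Fleischhauer [7] showed at zero temperature that a weakly coupled auxiliary chain inherits the invariant. This "topology transfer" is related to the bulk proximity effect [8]. Their coupling is diagonal in momentum and hence of infinite range, and they proposed a local approximation to it. Wawer, Unanyan and Fleischhauer [9] applied the infinite-range coupling at finite temperature, using a single auxiliary particle to avoid back-action. For the Rice-Mele model they found numerically a quantized shift after subtracting a uniform background and renormalizing. Continuous cooling of the auxiliary chain has also been proposed [10]. More recent work obtains quantized pumping with hot spins but a cold charge sector [11], and reads out a winding number from the chiral displacement at infinite temperature [12].

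We show here that the local coupling does what the infinite-range one cannot. A single closed chain, at a temperature arbitrarily far above its gap, induces a quantized Thouless pump in a filled auxiliary band. No background is subtracted, and neither cooling nor additional copies are needed. The same holds for a single particle. We also solve the model of Ref. [9] and show that its subtraction does not restore quantization in general.

The mechanism is motional narrowing [13]: thermal particles fly past an auxiliary site so quickly that only their average acts. This has been proved for a tracer particle in a dense Fermi gas [14]. A filled band is harder, because it perturbs the thermal chain everywhere and for times much longer than the inverse coupling. To treat it we borrow from the theory of hydrodynamic limits [15] the idea of replacing local observables by conserved densities.

## II. Topology transfer

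### A. Model

Consider two rings of $L$ unit cells with $p$ sites each, and set $\hbar=k_B=1$. Site $i$ lies in cell $x_i$. Thermal fermions $c_i$ and auxiliary fermions $a_i$ evolve under

$$
H=\sum_{ij}\mathsf h_{ij}(t/\tau)\,c_i^\dagger c_j+\eta\sum_{ij}\hat g_{ij}\,a_i^\dagger a_j,
\qquad
\hat g_{ij}=J_{ij}\left(\tfrac12\delta_{ij}-c_i^\dagger c_j\right).
\tag{1}
$$

Here $J_{ij}\in\{0,1\}$ is symmetric, translation invariant and of finite range, with $J_{ii}=1$. This is the local coupling of Ref. [7], extended to general range and taken attractive. Only the thermal chain is driven, with cycle parameter $s=t/\tau\in[0,1]$. It starts in its Gibbs state with temperature $T<\infty$ and chemical potential $\mu$, uncorrelated with the auxiliary chain.

We make two assumptions.

**(A1)** $\mathsf h(s)$ is translation invariant, of finite range, and smooth and periodic in $s$. Its bands $\varepsilon_1(k,s)<\dots<\varepsilon_p(k,s)$ are nondegenerate. At $s=0$, $\mu$ lies above $n_0$ bands and at distance $\Delta_0>0$ from the spectrum.

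**(A2)** For almost every $s$, no band has a period in $k$ shorter than $2\pi$. In particular, no band is flat.

Let $P(k,s)$ project onto the lowest $n_0$ bands. Its Chern number,

$$
\nu=\frac{i}{2\pi}\int_0^1ds\int_{-\pi}^{\pi}dk\;\mathrm{tr}\,P[\partial_sP,\partial_kP],
\tag{2}
$$

is also the winding of the ensemble geometric phase [6]. Throughout, $C$ and the constants in $O(\cdot)$ depend only on $\mathsf h$, $\mu$ and $J$. They never depend on $T$, $\eta$, $\tau$ or $L$.

### B. Fictitious Hamiltonian

Choose Bloch vectors $u_n(k,s)$ that are smooth, periodic in $k$ and parallel transported in $s$. By the adiabatic theorem [16], the one-particle propagator $\mathsf w$ of the uncoupled chain satisfies, uniformly in $k$ and $t\le\tau$,

$$
\mathsf w(k,t)u_n(k,0)=e^{-i\Theta_n(k,t)}u_n(k,t/\tau)+O(1/\tau),
\qquad
\Theta_n=\int_0^t\varepsilon_n(k,t'/\tau)\,dt'.
\tag{3}
$$

Without the coupling we thus have $\langle c_i^\dagger c_j\rangle=\mathsf f_{ji}(s)+O(1/\tau+1/L)$, where

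$$
\tfrac12-\mathsf f(k,s)=\frac12\sum_n\tanh\frac{\varepsilon_n(k,0)-\mu}{2T}\;|u_n(k,s)\rangle\langle u_n(k,s)|.
\tag{4}
$$

Replacing $\hat g$ by its average gives the fictitious Hamiltonian $\mathsf g$, whose natural scale is $\vartheta$:

$$
\mathsf g_{ij}(s)=J_{ij}\left(\tfrac12\delta_{ij}-\mathsf f_{ji}(s)\right),
\qquad
\vartheta=\tanh\frac{\Delta_0}{2T}.
\tag{5}
$$

On any bounded interval of energies $E\ge\Delta_0$, the ratio $\tanh(E/2T)/\vartheta$ is at least one. The ratio and each of its derivatives are bounded uniformly in $T$. Hence $\mathsf g/\vartheta$ is smooth uniformly in $T$.

We call $J$ *faithful* if $\mathsf g/\vartheta$ has a gap around zero, uniformly in $T$, and its negative spectral projector $\Pi(k,s)$ has rank $n_0$ and Chern number $\nu$.

Our example is the Rice-Mele model (RMM) [17] at $\mu=0$,

$$
\mathsf h(k)=\begin{pmatrix}\Delta&-t_1-t_2e^{-ik}\\-t_1-t_2e^{ik}&-\Delta\end{pmatrix}.
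\tag{6}
$$

Its bands are $\pm\varepsilon$, with $\varepsilon^2=\Delta^2+(t_1+t_2)^2\cos^2\frac k2+(t_1-t_2)^2\sin^2\frac k2$. A gapped cycle satisfies (A2) if $t_1t_2\ne0$ for almost every $s$.

**Lemma 1.** *For every cycle obeying (A1), the coupling with $J_{ij}=1$ exactly for $|x_i-x_j|\le r$ is faithful for some $r$ independent of $T$. For the RMM, on-site and nearest-neighbor terms suffice.*

*Proof.* The matrix $(\frac12-\mathsf f)/\vartheta$ has no eigenvalue in $(-\frac12,\frac12)$, and its negative spectral projector is $P$. Its Fourier series converges uniformly in $k$, $s$ and $T$. Choose $r$ so that truncation changes it by at most $1/4$. The gap then stays open along the linear interpolation, so rank and Chern number are preserved. The transposition in Eq. (5) acts as $P(k)\to P(-k)^{\mathsf T}$, which reverses the sign of Eq. (2) twice.

For the RMM, $\frac12-\mathsf f=y\,\mathsf h$ with $y=\tanh[\varepsilon(k,0)/2T]/2\varepsilon(k,s)$, which is positive and even in $k$. Write $\langle\cdot\rangle_k$ for the Brillouin-zone average. Truncation to nearest neighbors gives another RMM, with

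$$
\Delta'=\langle y\rangle_k\,\Delta,
\qquad
t_1'\pm t_2'=\langle y\,(1\pm\cos k)\rangle_k\,(t_1\pm t_2).
$$

All three factors lie between $\vartheta/C$ and $C\vartheta$. Rescaling $\Delta$ and $t_1\pm t_2$ by positive factors never closes the gap. ∎

### C. Quantized transport

The total auxiliary current is

$$
\hat I=-i\eta\sum_{ij}(x_i-x_j)\,\hat g_{ij}\,a_i^\dagger a_j.
\tag{7}
$$

We assume (A1), (A2), a faithful $J$ and $0<\eta\le1$, and we put

$$
\Lambda=\eta\tau\ge1,\qquad \zeta=\max\{\eta^{1/4},L^{-1/2}\}.
$$

The bounds involve a function $\chi$, defined in Eq. (16). It is independent of $T$, and $\chi(\xi)\to0$ as $\xi\to0$.

**Theorem 1 (single particle).** *Prepare one auxiliary particle in the equal mixture of the $n_0$ Wannier states of $\Pi(k,0)$ in one cell. Let $R=\int_0^\tau\langle\hat I\rangle dt$, which on the infinite chain is the center-of-mass shift of the entire distribution. Then*

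$$
|n_0R-\nu|\le\frac{C}{\Lambda\vartheta}+C\Lambda^3\chi(\zeta).
\tag{8}
$$

*For the infinite RMM with $t_1t_2\neq0$ throughout the cycle, the last term can be replaced by $C\Lambda^2\sqrt{\eta^2\tau\ln(2\tau)}$.*

**Theorem 2 (filled band).** *Prepare the auxiliary chain in the Slater determinant that fills $\Pi(k,0)$. The charge $Q=L^{-1}\int_0^\tau\langle\hat I\rangle dt$ transported through any cell boundary satisfies*

$$
|Q-\nu|\le\frac{C}{\Lambda\vartheta}+C\Lambda^8\mathcal E,
\qquad
\mathcal E=\chi\big(\chi(\zeta)^{1/7}\big).
\tag{9}
$$

At every finite temperature, $Q$ and $n_0R$ therefore converge to $\nu$ if $\eta\to0$ and $L\to\infty$, in any order, while $\Lambda\to\infty$ slowly enough. Temperature enters the bounds only through the adiabaticity condition $\eta\tau\vartheta\gg1$.

As an illustration take the cycle of Ref. [9],

$$
t_{1,2}=1\pm\cos2\pi s,\qquad \Delta=-2\sin2\pi s,
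\tag{10}
$$

for which $|\nu|=1$. Both bands are uniformly occupied, so the uncoupled thermal chain pumps only $\nu\tanh(1/T)$. The auxiliary chain pumps $\nu$. Its initial state is a product of dimers and does not depend on $T$.

## III. Transport in the fictitious band structure

We first recall Thouless's result [1] with the error bound that we need. In mean-field approximation the auxiliary covariance matrix obeys $i\partial_sG_0=\Lambda[\mathsf g,G_0]$, with $G_0=\Pi$ at $s=0$. The pumped charge is

$$
Q_0=\Lambda\int_0^1ds\,\frac1L\sum_k\mathrm{tr}\,(G_0\,\partial_k\mathsf g).
$$

The adiabatic theorem for a gapped spectral projector [16] gives $\|G_0-\Pi\|\le C/\Lambda\vartheta$. We split $\partial_k\mathsf g$ into blocks with respect to $\Pi$.

Since $G_0$ and $\Pi$ are projectors, the diagonal blocks of $G_0-\Pi$ have norm at most $\|G_0-\Pi\|^2$. The diagonal part of $\partial_k\mathsf g$ thus contributes $\Lambda\,\partial_k\mathrm{tr}(\Pi\mathsf g)+O(1/\Lambda\vartheta)$. The derivative sums to $O(\Lambda/L)$.

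Differentiating $[\mathsf g,\Pi]=0$ shows that the off-diagonal part is $[\mathsf g,S]$, with $S=[\Pi,\partial_k\Pi]$. It contributes $-i\,\mathrm{tr}(S\,\partial_sG_0)$. After an integration by parts in $s$ we may replace $G_0$ by $\Pi$, at the cost $O(1/\Lambda\vartheta)$. Finally, $-i\,\mathrm{tr}(S\,\partial_s\Pi)=i\,\mathrm{tr}\,\Pi[\partial_s\Pi,\partial_k\Pi]$. Therefore

$$
|Q_0-\nu|\le\frac{C}{\Lambda\vartheta}+\frac{C\Lambda}{L}.
\tag{11}
$$

The Wannier mixture of Theorem 1 has momentum-diagonal part $\Pi(k,0)/n_0L$, so its mean-field displacement is $Q_0/n_0$.

## IV. Averaging of thermal fluctuations

For a one-particle operator $o$, write $\Gamma(o)=\sum_{ij}o_{ij}c_i^\dagger c_j$ and $\delta\Gamma(o)=\Gamma(o)-\langle\Gamma(o)\rangle_0$, where $\langle\cdot\rangle_0$ refers to the initial state. The singular value decomposition and Wick's theorem give

$$
\|\Gamma(o)\|\le\|o\|_1,
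\qquad
\langle\delta\Gamma(o)^\dagger\delta\Gamma(o)\rangle_0\le\|o\|_2^2,
\tag{12}
$$

with the trace norm and the Hilbert-Schmidt norm on the right.

We pass to the interaction picture with respect to the uncoupled chain. The propagator obeys $i\dot U=\eta V(t)U$, with

$$
V(t)=\tfrac12\hat N_a-\sum_b\sum_xA^b_x\,\Gamma(b_x(t)),
\qquad
b_x(t)=\mathsf w(t)^\dagger b_x\mathsf w(t).
\tag{13}
$$

Here $b=|i\rangle\langle j|$ runs over the finitely many pairs with $J_{ij}=1$ and $x_i=0$, and $A^b=a_i^\dagger a_j$. The index $x$ denotes translation by $x$ cells. The auxiliary particle number $\hat N_a$ commutes with all observables used below.

Let $|n,k\rangle$ be the Bloch states at $s=0$. The translates $o_x$ of any operator have matrix elements

$$
\langle n,k+q|o_x|m,k\rangle=\frac{e^{-iqx}}{L}\,o_{nm}(k,q),
$$

with $|q|\le\pi$. We define

$$
\|o\|_*^2=\max_q\frac1L\sum_{k,n,m}|o_{nm}(k,q)|^2,
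$$

so that $\|o_x\|_2\le\|o\|_*$. By Eq. (3),

$$
b_{nm}(k,q,t)=e^{i\Theta_n(k+q,t)-i\Theta_m(k,t)}B_{nm}(k,q,t/\tau)+O(1/\tau).
\tag{14}
$$

The amplitude $B_{nm}$ is a phase times two components of Bloch vectors, so it is smooth and $|B_{nm}|\le1$.

The oscillation frequency in Eq. (14) is $d_{nm}F_{nm}$, where

$$
F_{nm}(k,q,s)=\frac{\varepsilon_n(k+q,s)-\varepsilon_m(k,s)}{d_{nm}},
\qquad
d_{nm}=\begin{cases}q,&n=m,\\1,&n\ne m.\end{cases}
\tag{15}
$$

Each $F_{nm}$ is smooth, also at $q=0$, and analytic in $k$. Let $\sigma(\delta,s)$ be the supremum over $n,m,q$ of the fraction of the Brillouin zone on which $|F_{nm}|\le\delta$. Set

$$
\chi(\xi)=\Big[\xi+\int_0^1\sigma(C_1\xi,s)\,ds\Big]^{1/2},
\tag{16}
$$

where $C_1=1+(1+\pi)\ell$ and $\ell$ bounds all first derivatives of the $F_{nm}$.

To see that $\chi(\xi)\to0$, fix an $s$ at which (A2) holds. No $F_{nm}(\cdot,q,s)$ vanishes identically: for $n=m$ this is (A2), and for $n\ne m$ its average over $k$ is nonzero. By analyticity it has finitely many zeros. If $q_j\to q$ and $\delta_j\to0$, the set $\{k:|F_{nm}(k,q_j,s)|\le\delta_j\}$ lies within $\{k:|F_{nm}(k,q,s)|\le\delta_j+\ell|q_j-q|\}$, whose measure tends to zero. Compactness in $q$ gives $\sigma(\delta,s)\to0$, and dominated convergence gives the claim.

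For the RMM the interband $F_{nm}$ are bounded away from zero, and $|F_{nn}|\ge|t_1t_2\sin(k+q/2)|/C$. The cycle (10) thus has $\chi(\xi)\le C\xi^{1/4}$.

Now fix $\xi\in[\zeta,1]$ and define a window length and a momentum cutoff,

$$
\theta=\xi/\eta\le\xi\tau,
\qquad
q_c=\eta/\xi^3\le\xi.
\tag{17}
$$

Divide $[0,\tau]$ into windows $I$ of length $\theta$ and one remainder. Split the average of $b_x(t)$ over a window as $\bar b^{<}_x+\bar b^{>}_x$. The slow part keeps the leading term of Eq. (14) for $n=m$ and $|q|\le q_c$:

$$
\bar b_x^{<}=\frac1L\sum_n\sum_{|q|\le q_c}e^{-iqx}\sum_k\lambda_{nq}(k)\,|n,k+q\rangle\langle n,k|.
\tag{18}
$$

Equation (14) shows that $|\lambda_{nq}|\le1$ and $|\partial_k\lambda_{nq}|\le C(1+\tau|q|)$. Everything else averages out.

**Lemma 2.** $\displaystyle\sum_I\theta\,\|\bar b^{>}\|_*\le C\tau\chi(\xi)$.

*Proof.* The remainder in Eq. (14) contributes $O(1/\tau)=O(\xi)$ to each element. All other elements of $\bar b^{>}$ have $d=|d_{nm}|\ge q_c$. Fix $n,m,q$ and a window.

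If $|F_{nm}|\ge\xi$ throughout the window, one integration by parts bounds the averaged element by

$$
\frac{C}{\theta d\xi}+\frac{C}{\tau d\xi^2}\le\frac{C}{\theta q_c\xi}=C\xi.
$$

Otherwise, since $\theta/\tau\le\xi$ and $1/L\le\xi$, we have $|F_{nm}|\le C_1\xi$ for all $s$ in the window and all momenta within $\pi/L$ of $k$. The fraction of such $k$ is at most $\sigma(C_1\xi,s)$, and their elements are bounded by $C$.

Hence $\|\bar b^{>}\|_*^2\le C[\xi^2+\sigma(C_1\xi,s)]$ for every $s$ in the window. Sum over windows and use the Cauchy-Schwarz inequality. ∎

## V. Topology transfer to a single particle

### A. Local coupling

We now prove Theorem 1. The size of the accumulated fluctuations is

$$
\kappa=\eta\max_{b,\;t\le\tau}\Big\|\int_0^tb_0(t')\,dt'\Big\|_2+\frac1\tau+\frac1L.
$$

Take $\xi=\zeta$ in Eq. (17). Equation (18) gives $\|\bar b^{<}_0\|_2^2\le C(q_c+1/L)\le C\zeta$. The incomplete window contributes at most $\theta\le\zeta\tau$ to the integral. With Lemma 2 we obtain $\kappa\le C\Lambda\chi(\zeta)$.

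Let $\Omega$ purify the thermal state. Let $\phi(t)$ be the mean-field evolution of one Wannier state, and put $\Psi_0=\Omega\otimes\phi$. Then

$$
\frac{d}{dt}\,U^\dagger\Psi_0=i\eta\,U^\dagger(V-\mathsf g)\Psi_0,
\qquad
V-\mathsf g=\dot K+O(1/\tau+1/L),
$$

where

$$
K(t)=-\sum_{b,x}A_x^b\,\delta\Gamma\Big(\int_0^tb_x(t')\,dt'\Big).
$$

In the one-particle sector $A_x^b=|i+x\rangle\langle j+x|$, and different $x$ have orthogonal ranges. Therefore $\|V\|\le C$. By Eq. (12), also $\eta\|K(\Omega\otimes\psi)\|\le C\kappa\|\psi\|$ for every $\psi$.

We integrate the $\dot K$ term by parts, using $\|\dot U\|\le C\eta$ and $\|\dot\phi\|\le C\eta$. The result is

$$
\|U(t)\Psi_0(0)-\Psi_0(t)\|\le C\Lambda\kappa.
\tag{19}
$$

The full position distribution thus follows the mean-field one. The current has norm at most $C\eta$, so $|R-Q_0/n_0|\le C\Lambda^2\kappa$. With Eq. (11) this proves Eq. (8).

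Now let $t_1t_2\ne0$ throughout an RMM cycle, and let $L\to\infty$. The intraband frequency between $k$ and $k'$ is $\cos k-\cos k'$ times a smooth function without zeros. Integration by parts bounds the time integral of that element by $C\min\{\tau,|\cos k-\cos k'|^{-1}\}$. Interband elements give $O(1)$. The region $|\cos k-\cos k'|\le\delta$ has area at most $C\delta\ln(4/\delta)$ for $\delta\le2$. Squaring and integrating over $k,k'$ gives $\kappa^2\le C\eta^2\tau\ln(2\tau)$, which completes the proof. ∎

### B. Momentum-diagonal coupling

For comparison we solve the model of Ref. [9], whose coupling is

$$
\eta\sum_{k,\alpha,\alpha'}c_\alpha^\dagger(k)c_{\alpha'}(k)\,a_\alpha^\dagger(k)a_{\alpha'}(k).
$$

Let the particle start in $L^{-1/2}\sum_k|k\rangle\otimes\phi_k$, with unit vectors $\phi_k$. In the interaction picture, its component $k$ evolves with a unitary $U_k$ that involves only the thermal modes of momentum $k$.

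The Gibbs state is a product $\otimes_k\rho_k$, so the trace over the chain factorizes for $k\ne k'$. The corresponding block of the particle's density matrix is $\psi_k\psi_{k'}^\dagger/L$, with $\psi_k=\mathrm{Tr}_k(\rho_kU_k)\phi_k$. Each diagonal block has trace $1/L$. The probability of cell $x$ is therefore exactly

$$
P_x=\Big|\frac1L\sum_ke^{ikx}\psi_k\Big|^2+\frac1L\Big(1-\frac1L\sum_k|\psi_k|^2\Big).
\tag{20}
$$

The second term is the uniform background seen in Ref. [9].

Take the cycle (10) and let $\eta\to0$ at fixed $\Lambda$. Insert Eq. (3) into the generator of $U_k$. An integration by parts shows that its interband terms change $U_k$ only by $O(\eta\Lambda)$. What remains is

$$
\eta\sum_{n=\pm}\hat n_n(k)\,|u_n^*(k,s)\rangle\langle u_n^*(k,s)|,
$$

with *conserved* band occupations $\hat n_\pm(k)$. No averaging in time takes place.

Start in the lower mean-field band, $\phi_k=u_+^*(k,0)$, which is independent of $k$. If $n_+=n_-$, the particle only acquires the phase $e^{-i\Lambda n_+}$. Otherwise it is pumped and also acquires a Berry phase $\gamma(k)$ with winding $\pm1$. With $f=1/(1+e^{2/T})$, we find up to $O(1/\Lambda)$

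$$
\psi_k=\big(Z_1e^{i\gamma(k)}+Z_0\big)\phi_k,
\qquad
Z_1=(1-f)^2+f^2e^{-i\Lambda},
\qquad
Z_0=f(1-f)(1+e^{-i\Lambda}).
$$

Since $\oint\gamma'e^{i\gamma}dk=0$, this packet has, after renormalization, a center-of-mass shift of modulus

$$
\frac{|Z_1|^2}{\big\langle|Z_1e^{i\gamma}+Z_0|^2\big\rangle_k}.
\tag{21}
$$

The ratio equals one if $Z_0=0$. This happens for $e^{-i\Lambda}=-1$, and also in an ensemble with exactly one fermion per momentum. In general it is not quantized. For $e^{-i\Lambda}=1$, for example, $Z_1=1-Z_0$, and Eq. (21) equals one only if $Z_0+2(1-Z_0)\langle\cos\gamma\rangle_k=0$. This holds at no more than one positive temperature. We do not know whether the simulations of Ref. [9] belong to one of the special cases.

## VI. Topology transfer to a filled band

Equation (19) is of no use for a filled band, because $\|V\|$ is now extensive. We estimate densities instead. Below, $A_x$ denotes the translates of an arbitrary bilinear $a_j^\dagger a_l$, and $\langle X\rangle_t=\langle U(t)^\dagger XU(t)\rangle_0$.

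### A. Bounds for extensive operators

**Lemma 3.** *For any one-particle operators $o_x$,*

$$
\Big\|\sum_xA_x\Gamma(o_x)\Big\|\le C\max_{|z_x|\le1}\Big\|\sum_xz_xo_x\Big\|_1,
\tag{22}
$$

*and the same holds with $\delta\Gamma$. If the $o_x$ are translates of one operator and $|z_x|\le1$, then*

$$
\Big\|\sum_xz_xo_x\Big\|_1\le\sqrt p\,L\,\|o\|_*.
\tag{23}
$$

*Proof.* Each $A_x$ shares a site with at most two other translates. The translates therefore fall into three classes, each with pairwise disjoint supports. Within a class, the Hermitian parts of the $A_x$ commute with one another and with all $\Gamma(o)$. In a joint eigenspace they are numbers $z_x$ with $|z_x|\le1$. The anti-Hermitian parts are treated likewise. Equation (12) now gives Eq. (22).

The matrix elements of $\sum_xz_xo_x$ are $\tilde z_q\,o_{nm}(k,q)$, where $\tilde z_q=L^{-1}\sum_xz_xe^{-iqx}$ and $\sum_q|\tilde z_q|^2\le1$. Its squared Hilbert-Schmidt norm is thus at most $L\|o\|_*^2$. In dimension $pL$ we have $\|\cdot\|_1\le\sqrt{pL}\,\|\cdot\|_2$, which gives Eq. (23). ∎

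The operator $\sum_xz_xb_x$ is a weighted shift of norm at most one. Equation (22) therefore implies $\|[V(t),\Gamma(o)]\|\le C\|o\|_1$. Also $\|[V(t),A_x]\|\le C$, because only a bounded number of terms of $V$ overlap with $A_x$.

Let $X(t)=L^{-1}\sum_xA_x\Gamma(o_x(t))$ with $\|o_x(t)\|_1\le2$, or the same with $\delta\Gamma$. The two commutator bounds give $\|[V(t'),X(t)]\|\le C$ for all $t,t'$. The propagator can thus be frozen at the start $t_I$ of a window:

$$
\Big\|\int_IU(t)^\dagger X(t)U(t)\,dt-\theta\,U(t_I)^\dagger\bar X\,U(t_I)\Big\|\le C\eta\theta^2=C\xi\theta.
\tag{24}
$$

Here $\bar X$ is the window average of $X(t)$.

### B. Back-action on the thermal chain

The next lemma says that the auxiliary chain, whatever its state, hardly changes the coarse-grained occupations of the thermal chain.

**Lemma 4.** *Let $N=\Gamma(o)/L$ with $o=\sum_k\varphi(k)|n,k+q\rangle\langle n,k|$. Assume $|\varphi|\le1$, $|\varphi'|\le M$ and $|q|\le M/\tau$ for some $M\ge1$. Then, for $t\le\tau$,*

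$$
\|U(t)^\dagger NU(t)-N\|\le C\Lambda M\chi(\zeta).
\tag{25}
$$

*Proof.* By Eq. (13),

$$
U(t)^\dagger NU(t)-N=-i\eta\sum_b\int_0^tU^\dagger\,\frac1L\sum_xA_x^b\,\Gamma\big([b_x(t'),o]\big)\,U\,dt'.
$$

Use windows with $\xi=\zeta$. Since $\|o\|\le1$, Eq. (24) applies. Freezing the propagator and dropping the incomplete window costs $C\Lambda\zeta$.

For the fast part, Eq. (23) gives

$$
\Big\|\Big[\sum_xz_x\bar b_x^{>},o\Big]\Big\|_1\le2\sqrt p\,L\,\|\bar b^{>}\|_*.
$$

By Eq. (22) and Lemma 2, this part contributes at most $C\Lambda\chi(\zeta)$.

The slow part nearly commutes with $o$. By Eq. (18), the only nonzero elements of $[\bar b_x^{<},o]$ are

$$
\langle n,k+q+q'|[\bar b_x^{<},o]|n,k\rangle
=\frac{e^{-iq'x}}{L}\Big[\lambda_{nq'}(k+q)\varphi(k)-\varphi(k+q')\lambda_{nq'}(k)\Big],
$$

with $|q'|\le q_c\le\zeta$. The bracket is bounded by $C|q|(1+\tau q_c)+Mq_c\le CM\zeta$. These operators are translates of one another up to the phase $e^{iqx}$, which can be absorbed in $z_x$. Lemma 3 thus bounds their contribution by $C\Lambda M\zeta$. Since $\zeta\le\chi(\zeta)$, the claim follows. ∎

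### C. Full dynamics

For now let $L\le L_0=\lceil C_0\tau\rceil$, with a constant $C_0\ge1$ fixed in Sec. VI D.

**Lemma 5.** *For all $t\le\tau$,*

$$
\Big|\int_0^t\frac1L\sum_x\big\langle A_x\,\delta\Gamma(b_x(t'))\big\rangle_{t'}\,dt'\Big|\le C\tau\Lambda^3\mathcal E.
\tag{26}
$$

*Proof.* If $\chi(\zeta)>1$, then $\mathcal E\ge1$ and the bound is trivial. Otherwise use windows with $\xi=\chi(\zeta)^{1/7}\in[\zeta,1]$.

Freezing the propagator and dropping the incomplete window costs $C\tau\xi$. By Lemmas 2 and 3, the fast part contributes at most $C\tau\chi(\xi)$.

The slow part of a window is

$$
\sum_n\sum_{|q|\le q_c}\tilde A_q\,\delta N_{nq},
\qquad
\tilde A_q=\frac1L\sum_xe^{-iqx}A_x.
$$

Here $\|\tilde A_q\|\le1$, and $\delta N_{nq}=N_{nq}-\langle N_{nq}\rangle_0$, where $N_{nq}$ is the operator of Lemma 4 with $\varphi=\lambda_{nq}$. That lemma applies with $M=C\tau q_c=C\Lambda\xi^{-3}$. Since $L\le L_0$, the sum has at most $CM$ terms.

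By the Cauchy-Schwarz inequality and Eqs. (12) and (25), each term obeys

$$
|\langle\tilde A_q\,\delta N_{nq}\rangle_{t_I}|
\le\langle\delta N_{nq}^\dagger\delta N_{nq}\rangle_{t_I}^{1/2}
\le L^{-1/2}+C\Lambda M\chi(\zeta).
$$

The slow part therefore contributes at most $C\tau\Lambda^3\xi^{-6}\chi(\zeta)=C\tau\Lambda^3\xi$. Finally, $\xi\le\chi(\xi)=\mathcal E$. ∎

The exact auxiliary covariance matrix $G_{ij}=\langle a_j^\dagger a_i\rangle$ satisfies

$$
i\dot G_{ij}=\eta\sum_l\big\langle\hat g_{il}\,a_j^\dagger a_l-\hat g_{lj}\,a_l^\dagger a_i\big\rangle
=\eta[\mathsf g,G]_{ij}+\dot Y_{ij},
$$

which defines $Y$, with $Y(0)=0$.

The state is translation invariant. Each $Y_{ij}$ is therefore $\eta$ times a bounded number of integrals of the form (26), plus a term $O(\Lambda/\tau+\Lambda/L)$ from replacing the free average of $\hat g$ by $\mathsf g$. Hence $|Y_{ij}|\le C\Lambda^4\mathcal E$ for all $i,j$.

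The matrix $D=G-G_0+iY$ vanishes initially and obeys

$$
i\dot D=\eta[\mathsf g,D]-i\eta[\mathsf g,Y].
$$

The mean-field propagator $\mathsf v$ between any two times satisfies $\|\partial_k\mathsf v\|\le C\Lambda$. By Parseval's identity and the Cauchy-Schwarz inequality, its Fourier coefficients have absolute sum at most $C\Lambda$. Conjugation by $\mathsf v$ thus enlarges the largest entry of a matrix by at most a factor $C\Lambda^2$. Duhamel's formula gives

$$
\max_{ij}|G_{ij}-(G_0)_{ij}|\le C\Lambda^7\mathcal E.
\tag{27}
$$

The auxiliary covariance thus stays close to that of a pure state, although the chain is in contact with a hot one.

Now apply Lemma 5 to the current (7). It allows us to replace $\hat g$ by $\mathsf g$, with error $C\Lambda^4\mathcal E$ in $Q$. Replacing $G$ by $G_0$ then costs $C\Lambda^8\mathcal E$. With Eq. (11), this proves Theorem 2 for $L\le L_0$.

### D. Long chains

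For $L>L_0$ we compare with the ring of length $L_0$. The current through one cell boundary is a local operator of norm at most $C\eta$.

The Lieb-Robinson bound for even, time-dependent, bounded finite-range interactions [18] states that $\|[O(t),O']\|\le C\|O\|\|O'\|e^{vt-r}$ for even local operators at distance $r$. The velocity $v$ is uniform for $\eta\le1$.

Choose $C_0$ large compared with $v$. By Duhamel's formula, for $t\le\tau$ the evolved current differs by at most $C\eta/\tau$ from its evolution under the terms in a surrounding interval of $L_0/2$ cells. That truncated evolution is the same operator on both rings.

Both initial states are Gaussian, with Bloch covariances that are smooth uniformly in $T$. By Poisson summation, their covariance matrices on the interval differ by $O(L_0^{-3})$ in each entry. By Wick's theorem, the derivative of a Gaussian expectation $\langle O\rangle$ of an even operator with respect to one entry is $\pm\langle\{\psi_i,[\psi_j^\dagger,O]\}\rangle$, where $\psi=c$ or $a$. Its modulus is at most $4\|O\|$.

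Interpolating linearly between the two covariances and summing over $O(L_0^2)$ entries, we find that the two currents differ by at most $C\eta/\tau$. Hence the two charges differ by at most $C\eta\le C\mathcal E$. Both rings have $\zeta=\eta^{1/4}$, so Eq. (9) holds for all $L$. This completes the proof of Theorem 2. ∎

## VII. Summary and Conclusion

We have shown that a static, finite-range coupling turns the finite-temperature invariant of a one-dimensional Chern insulator into quantized transport. Compared with Ref. [9], the coupling is local, no background is subtracted, the band structure is general, and the auxiliary band may be filled. Locality is what makes this possible. A momentum-diagonal coupling ties the probe to conserved thermal occupations, while a local one exposes it to fluctuations that pass by and average out.

The pump detects the state of the chain and not merely its Hamiltonian. The proofs use only the smoothness of the occupations and the gap of $\mathsf g$. With inverted populations, $\mathsf g$ changes sign and its filled lower band pumps $-\nu$.

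The quantization is asymptotic, and the required cycle time grows as $T/\eta\Delta_0$ at high temperature. We have not optimized the exponents. For the cycle (10) the filled-band estimate gives only $\mathcal E\le C\zeta^{1/112}$, which establishes power-law convergence but is not a practical error bar. The single-particle bound suggests that the true window is roughly $1/\eta\vartheta\ll\tau\ll1/\eta^2$ for everywhere dispersive bands, but we have not proved this. Interacting thermal chains, and later times at which the auxiliary band is expected to heat, are not covered.

## References

[1] D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).

[2] Q. Niu and D. J. Thouless, J. Phys. A **17**, 2453 (1984).

[3] L. Wang, M. Troyer, and X. Dai, Phys. Rev. Lett. **111**, 026802 (2013).

[4] C.-E. Bardyn *et al.*, New J. Phys. **15**, 085001 (2013).

[5] D. Linzner, L. Wawer, F. Grusdt, and M. Fleischhauer, Phys. Rev. B **94**, 201105(R) (2016).

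[6] C.-E. Bardyn, L. Wawer, A. Altland, M. Fleischhauer, and S. Diehl, Phys. Rev. X **8**, 011035 (2018).

[7] L. Wawer, R. Li, and M. Fleischhauer, Phys. Rev. A **104**, 012209 (2021).

[8] T. H. Hsieh, H. Ishizuka, L. Balents, and T. L. Hughes, Phys. Rev. Lett. **116**, 086802 (2016).

[9] L. Wawer, R. Unanyan, and M. Fleischhauer, arXiv:2110.12280.

[10] "Quantized topological transport in open systems induced by topology transfer," APS DAMOP Meeting 2020, abstract E01.87.

[11] A. Kumar, U. F. P. Seifert, E. Berg, and A. Rosch, arXiv:2607.27321.

[12] C. P. Moca, B. Ostahie, and B. Dóra, arXiv:2612.21826.

[13] N. Bloembergen, E. M. Purcell, and R. V. Pound, Phys. Rev. **73**, 679 (1948).

[14] M. Jeblick, D. Mitrouskas, S. Petrat, and P. Pickl, Commun. Math. Phys. **356**, 143 (2017).

[15] C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems* (Springer, 1999).

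[16] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950); J. E. Avron, R. Seiler, and L. G. Yaffe, Commun. Math. Phys. **110**, 33 (1987).

[17] M. J. Rice and E. J. Mele, Phys. Rev. Lett. **49**, 1455 (1982).

[18] B. Nachtergaele, R. Sims, and A. Young, arXiv:1705.08553, Theorem 3.1.
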